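\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ccat}{\mathcal{C}}
\newcommand{\Acat}{\mathcal{A}}
\newcommand{\Xsp}{\mathcal{X}}
\newcommand{\Dgm}{\mathsf{Dgm}}
\newcommand{\Ray}{\mathsf{Ray}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\define}[1]{\textbf{#1}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}

\title{Converse Stability and Isometry for\\ Positive Multiparameter Persistence Diagrams}
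\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct positive, bottleneck stable persistence diagrams for constructible modules in any number of parameters, valued in categories such as vector spaces and finite abelian groups. They determine the interleaving distance up to a factor linear in the pointwise length of the modules. Outside the classical case, no positive additive diagram does better. An isometry theorem identifies the largest distance that such diagrams can measure.
\end{abstract}

\section{Introduction}

A real valued function sweeps out its domain by sublevel sets, and the homology of these sets over a field is summarized by a \emph{persistence diagram}. The diagram is positive, since its multiplicities count homology classes, and it is additive under direct sums. It is stable, meaning that the bottleneck distance $d_B$ between two diagrams is at most the interleaving distance $d_I$ between their modules \cite{CEH,CCGGO}. The converse inequality holds as well, and the two together are the \emph{isometry theorem} \cite{Les}.

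Patel \cite{Pat} used M\"obius inversion to define the diagram of a one-parameter module valued in an abelian category, and McCleary and Patel \cite{MP} proved it bottleneck stable. Here there is no converse, because the diagram confuses $\Z/4$ with $\Z/2\oplus\Z/2$. McCleary and Patel also sought a theory for multiparameter modules, and they found that the M\"obius inversion of the rank function is then no longer positive.

Later work has mostly accepted signs \cite{KM,BOO}, and there are stability theorems for signed diagrams and resolutions \cite{BOOS,AP}. One may instead keep positivity by restricting or projecting a module to lines \cite{CDFFL,BP}, at the cost of information. The list of indecomposable summands is positive and loses nothing, but it is unstable \cite{BL18,BS}. See \cite{BBS} for a survey. How much of the interleaving distance can a positive, additive, stable diagram recover?

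We answer this question with three theorems. First, we compare a module $F$ with test morphisms and apply M\"obius inversion to the resulting rank functions. This gives a positive diagram $\tilde F$ with one integer coordinate for each test. For modules of pointwise length at most $r$, in any number of parameters, Theorem~\ref{thm:converse} says that
$$d_B(\tilde F,\tilde G)\ \le\ d_I(F,G)\ \le\ (8r+2)\,d_B(\tilde F,\tilde G).$$
Second, Theorem~\ref{thm:isometry} is an exact isometry theorem with no dependence on $r$. The supremum of $d_B$ over all positive, additive, stable diagrams with real multiplicities equals an \emph{amortized} interleaving distance, and diagrams obtained by M\"obius inversion realize it. Third, Theorem~\ref{thm:sharp} says that a factor linear in $r$ is unavoidable as soon as there are two parameters or one nonsplit extension. This lower bound also applies to additive signed diagrams and to every stable functorial reduction to ordinary barcodes.

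Each coordinate of $\tilde F$ is a finite diagram computed by linear algebra, but there are infinitely many coordinates, as the moduli of \cite{CZ} lead one to expect. The diagrams in the isometry theorem come from the Hahn--Banach theorem. We give no algorithm for either supremum.

The closest earlier work is that of Bjerkevik \cite{Bje25}, who introduced the \emph{pruning} of a module and proved that decompositions are stable, after refinement, up to a factor linear in $r$; see also \cite{Neh}. Our Lemma~\ref{lem:pruning} is a variant of his construction. Our tests are Auslander's coherent functors \cite{Aus66}, and Theorem~\ref{thm:converse} is a metric counterpart of his theorem that the lengths of Hom modules determine a module \cite{Aus82}. The duality in Section~\ref{sec:isometry} follows Goodearl and Handelman \cite{GH} and is in the spirit of Strassen \cite{Str}. One-sided interleavings appear in \cite{AI}. The example in Section~\ref{sec:sharp} is a metric analogue of the negative solutions to Kaplansky's test problems \cite{Kap,Gow}. It uses a telescoping sum as in \cite{Ber} and a triangularity argument as in \cite{Bje21}.

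\section{Persistence Modules}

Fix an integer $n\ge1$, a commutative ring $K$, and a nonzero, skeletally small, $K$-linear abelian category $\Ccat$. We assume that its objects have finite length and that its Hom sets are $K$-modules of finite length. Examples are finite dimensional vector spaces, finite abelian groups, finite length $K$-modules, and finite dimensional representations of a group or an algebra. We write $\ell$ for length over $K$. We sometimes argue with elements, as the Freyd--Mitchell embedding permits.

\begin{defn}
A functor $F:\R^n\to\Ccat$ is \define{constructible} if there is a nonempty finite set $S\subset\R$ with the following properties: $F(p)=0$ when no point of $S^n$ lies below $p$, and otherwise $F(s\le p)$ is an isomorphism for the largest $s\in S^n$ below $p$. A \define{module} is a constructible functor, and $\Acat$ is the category of modules. The \define{width} $w(F)$ is the maximum length of an object $F(p)$.
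\end{defn}

The category $\Acat$ is abelian. Write $F^k$ for a direct sum of $k$ copies of $F$, and let $F[t](p):=F(p+(t,\dots,t))$. For $c\ge0$, the maps of $F$ give a morphism $\sigma_c:F[t]\to F[t+c]$, and these commute with all morphisms of modules. We use one letter for a morphism and all its shifts. For $h\geq 0$, let
$$\tau_hF:=\sigma_{2h}:F[-h]\to F[h].$$
If $X$ is constructible with respect to $S$, then a morphism $X\to F$ is the same as a natural transformation between the restrictions to $S^n$. Therefore $\Hom(X,F)$ has finite length, and $t\mapsto\Hom(X,F[t])$ is a constructible one-parameter module of finite length $K$-modules.

\begin{defn}
An \define{$\ee$-interleaving} is a pair $f:F\to G[\ee]$ and $g:G\to F[\ee]$ with $gf=\sigma_{2\ee}$ and $fg=\sigma_{2\ee}$. The \define{interleaving distance} $d_I(F,G)$ is the infimum of the $\ee\ge0$ for which one exists.
\end{defn}

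Half of an interleaving can be completed by adding a summand, with no increase in $\ee$.

\begin{prop}[Splitting]\label{prop:split}
If $\tau_\ee F$ factors through $G$, then $F\oplus P$ is $\ee$-interleaved with $G$ for some module $P$.
\end{prop}
\begin{proof}
Write $\sigma=\sigma_{2\ee}$, and let $f:F[-\ee]\to G$ and $g:G\to F[\ee]$ satisfy $gf=\sigma$. Let $P$ be the image of $e:=\sigma-fg:G[-\ee]\to G[\ee]$, and factor $e=iq$ through $P$ with $q$ epic and $i$ monic. We have $ef=0$, $ge=0$, and $e^2=\sigma e$. Cancelling $i$ on the left and $q$ on the right gives $qf=0$, $gi=0$, and $qi=\sigma$. Together with $fg+iq=\sigma$, these equations say that $(f,i)$ and $(g,q)$ form an $\ee$-interleaving.
\end{proof}

We now allow many copies to be compared at once, with a negligible error term.

\begin{defn}\label{def:amortized}
Write $F\preceq_\ee G$ if there is a module $Z$ with the following property. For every $\eta>0$, there are integers $k\ge1$ and $0\le l\le\eta k$ and a module $P$ such that
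$$F^k\oplus P\quad\text{is $\ee$-interleaved with}\quad G^k\oplus Z^l.$$
The \define{amortized distance} $d_A(F,G)$ is the infimum of the $\ee$ with $F\preceq_\ee G$ and $G\preceq_\ee F$.
\end{defn}

Clearly $d_A(F,G)\le d_I(F^k,G^k)\le d_I(F,G)$ for every $k\geq 1$.

\section{Persistence Diagrams}

Since we will make statements about all possible diagrams, we leave open what their points are. Fix an extended metric space $\Xsp$ with a nonempty subset $\Delta$, the \emph{diagonal}.

\begin{defn}
A \define{diagram} is a finitely supported function $Y:\Xsp\setminus\Delta\to\R_{\ge0}$. We regard it as a measure. An \define{$\ee$-matching} between $Y_1$ and $Y_2$ is a finitely supported function $\gamma:(\Xsp\setminus\Delta)^2\to\R_{\ge0}$ that vanishes on pairs more than $\ee$ apart and satisfies
$$\sum_y\gamma(x,y)\le Y_1(x)\qquad\text{and}\qquad\sum_y\gamma(y,x)\le Y_2(x)$$
for all $x$, with equality when $d(x,\Delta)>\ee$. The \define{bottleneck distance} $d_B(Y_1,Y_2)$ is the infimum of the $\ee$ for which an $\ee$-matching exists. It is attained when finite.
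\end{defn}

We use two spaces. The space $\Dgm$ consists of intervals $[p,q)$ with $p\in\R$ and $p\le q\le\infty$. It has the $\ell^\infty$ distance on endpoints, and its diagonal is $\{p=q\}$. The space $\Ray$ is $[0,\infty]$ with diagonal $\{0\}$. In both, $|\infty-\infty|=0$.

The following weighted marriage theorem is a case of the symmetric supply-demand theorem \cite[Chapter~II]{FF}. Here $A^\ee$ is the set of points within $\ee$ of some point of $A$.

\begin{lem}[Hall]\label{lem:hall}
An $\ee$-matching exists if and only if $Y_1(A)\le Y_2(A^\ee)$ and $Y_2(A)\le Y_1(A^\ee)$ for every finite set $A$ of points at distance more than $\ee$ from $\Delta$. If the diagrams are integer valued, the matching may be chosen integer valued.
\end{lem}

\begin{lem}[Tails]\label{lem:tails}
Two diagrams on $\Ray$ are $\ee$-matched if and only if
$$Y_1\big((h+\ee,\infty]\big)\le Y_2\big((h,\infty]\big)\quad\text{and}\quad Y_2\big((h+\ee,\infty]\big)\le Y_1\big((h,\infty]\big)\qquad\text{for all }h\in[0,\infty).$$
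\end{lem}
\begin{proof}
Necessity follows from Lemma~\ref{lem:hall}. For sufficiency, define $x_i(m)$, for $m\ge0$, as the supremum of the $h\geq 0$ with $Y_i((h,\infty])>m$, or as $0$ if there is none. Then $x_i(m)>h$ if and only if $Y_i((h,\infty])>m$. The hypothesis gives $|x_1(m)-x_2(m)|\le\ee$. Let $\gamma(h,h')$ be the Lebesgue measure of $\{m\mid x_1(m)=h,\ x_2(m)=h'\}$.
\end{proof}

\begin{defn}
A \define{theory} $D$ assigns a diagram $DF$ on a fixed space $\Xsp$ to each isomorphism class of modules. It is \define{stable} if $d_B(DF,DG)\le d_I(F,G)$ for all $F$ and $G$. It is \define{additive} if $D(F\oplus G)=DF+DG$, and \define{monotone} if $DF\le D(F\oplus G)$, for all $F$ and $G$.
\end{defn}

\begin{prop}\label{prop:universal}
Every stable additive theory satisfies $d_B(DF,DG)\le d_A(F,G)$.
\end{prop}
\begin{proof}
Suppose $F\preceq_\ee G$ and $G\preceq_\ee F$, and let $A$ be as in Lemma~\ref{lem:hall}. In the notation of Definition~\ref{def:amortized},
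$$k\,DF(A)\le D(F^k\oplus P)(A)\le k\,DG(A^\ee)+l\,DZ(A^\ee).$$
Divide by $k$ and let $\eta\to0$ to get $DF(A)\le DG(A^\ee)$. Exchange $F$ and $G$ and apply Lemma~\ref{lem:hall}.
\end{proof}

\section{Diagram of a Module}

We start from the one-parameter theory.

\begin{prop}[\cite{Pat,MP}]\label{prop:one}
Let $V$ be a constructible one-parameter module of finite length $K$-modules. There is a unique diagram $\tilde V$ on $\Dgm$ such that
$$\ell\big(\im V(s\le t)\big)=\sum_{p\le s,\ t<q}\tilde V\big([p,q)\big)\qquad\text{for all }s\le t.$$
It is integer valued. If $V$ and $V'$ are $\ee$-interleaved, then $d_B(\tilde V,\tilde V')\le\ee$.
\end{prop}
\begin{proof}
Apply $\ell$ to the M\"obius inversion and positivity statements of \cite{Pat,MP}. Stability is the main theorem of \cite{MP}. Because we require matchings to be nonnegative, we recall the argument of \cite{BL15}, which needs only lengths.

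Let $N:=V'[\ee]$, and let $C$ be the image of the interleaving map $V\to N$. The kernel and cokernel of this map are killed by $\sigma_{2\ee}$. Write $q^-$ for a value just below $q$. For $s<q$, the module $N_{s,q}:=\im N(s\le q^-)\cap\ker N(q^-\le q)$ has length equal to the number of intervals $[p,q)$ in $\tilde N$ with $p\le s$. (For $q=\infty$, take $q^-$ large and omit the kernel.) We have $C_{s,q}\subseteq N_{s,q}$, and $N_{s,q}\subseteq C_{s+2\ee,q}$ if $s+2\ee<q$. For each $q$, pair the intervals of $\tilde C$ and $\tilde N$ that end at $q$, longest first. This matches all of $\tilde C$, lowers each birth by an amount in $[0,2\ee]$, and misses only intervals of length at most $2\ee$.

Dually, the quotients $V(p)/(\im V(p^-\le p)+\ker V(p\le t))$ give a matching of all of $\tilde C$ into $\tilde V$. It preserves births, raises each death by an amount in $[0,2\ee]$, and misses only intervals of length at most $2\ee$. Compose the two matchings and shift by $\ee$.
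\end{proof}

\begin{defn}
A \define{test} is a morphism $\alpha:X\to Y$ in $\Acat$. Let
$$H_\alpha(F):=\coker\big(\alpha^*:\Hom(Y,F)\to\Hom(X,F)\big).$$
The \define{rank function} of $F$ assigns to a test $\alpha$ and a pair $s\le t$ the length of the image of $H_\alpha(F[s])\to H_\alpha(F[t])$. Let $\tilde F_\alpha$ be its M\"obius inversion, that is, the diagram of $t\mapsto H_\alpha(F[t])$. The \define{persistence diagram} of $F$ is the family $\tilde F:=(\tilde F_\alpha)_\alpha$, and
$$d_B(\tilde F,\tilde G):=\sup_\alpha d_B(\tilde F_\alpha,\tilde G_\alpha).$$
\end{defn}

Thus a class is born when a new morphism from $X$ appears, and it dies when that morphism extends over $Y$.

\begin{ex}
Here are three tests with $Y=0$.
\begin{itemize}
\item Over a field, let $X$ be free on one generator at $p$. Then $\tilde F_\alpha$ is the barcode of $F$ along the diagonal line through $p$.
\item Kill that generator at $q\ge p$. Then $H_\alpha(F)=\ker F(p\le q)$, so $\tilde F$ determines the usual rank function.
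\item For finite abelian groups and $n=1$, let $X$ be $\Z/2$ on $[0,\infty)$. Then $\tilde F_\alpha$ follows the elements of order at most two, and it separates $\Z/4$ from $\Z/2\oplus\Z/2$.
\end{itemize}
\end{ex}

\begin{prop}[Positivity and Stability]\label{prop:stable}
Each $\tilde F_\alpha$ is nonnegative and additive in $F$, and $d_B(\tilde F,\tilde G)\le d_A(F,G)\le d_I(F,G)$.
\end{prop}
\begin{proof}
The functor $H_\alpha$ is additive. Applied to all shifts of an $\ee$-interleaving, it gives an $\ee$-interleaving of one-parameter modules. Now use Propositions~\ref{prop:one} and~\ref{prop:universal}.
\end{proof}

\section{Converse Stability}

Our task is to build an interleaving out of matchings. Throughout this section, $F$ and $G$ are modules, not both zero, with $\ee:=d_B(\tilde F,\tilde G)<\infty$. Let
$$W:=F\oplus G\qquad\text{and}\qquad U:=W[-\ee]\oplus W\oplus W[\ee].$$
Let $\tau_F,\tau_G,1_F,1_G\in\End(U)$ be the extensions by zero of $\tau_\ee F$, $\tau_\ee G$, $\id_F$, and $\id_G$. The first two go from the first summand of $U$ to the third, and the last two act on the second.

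\begin{lem}[Test Lemma]\label{lem:test}
Every left $\End(U)$-module $Q$ of finite length over $K$ satisfies $\ell(\tau_FQ)\le\ell(1_GQ)$ and $\ell(\tau_GQ)\le\ell(1_FQ)$.
\end{lem}
\begin{proof}
The algebra $\End(U)$ has finite length over $K$, so $Q$ has a finite presentation
$$\Hom(U^b,U)\to\Hom(U^a,U)\to Q\to0.$$
The first map is precomposition with some $\alpha:U^a\to U^b$. Hence $Q\cong H_\alpha(U)$. By additivity, $\tau_FQ\cong\im H_\alpha(\tau_\ee F)$ and $1_GQ\cong H_\alpha(G)$. The length of the former counts the intervals of $\tilde F_\alpha$ that contain $[-\ee,\ee]$. These are more than $\ee$ from the diagonal, so an $\ee$-matching sends them to intervals of $\tilde G_\alpha$ that contain $0$. There are $\ell(H_\alpha(G))$ such intervals. The second inequality is symmetric.
\end{proof}

To use these inequalities, we need modules $Q$ on which the shift acts invertibly. They come from pruning; compare \cite{Bje25}.

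\begin{lem}[Pruning]\label{lem:pruning}
Let $R:=w(W)$, $T\ge0$, $a:=RT$, and $b:=(R+1)T$. There is a module $W'$ with morphisms $i:W[-a]\to W'$ and $j:W'\to W[b]$, and there are $K$-linear maps $\pi:\Hom(W,W[c])\to\End(W')$ for all real $c\le T$, such that:
\begin{enumerate}
\item $ji=\sigma_{a+b}$ and $ij=\sigma_{a+b}$;
\item $\pi(\sigma_c)=\id$ for $0\le c\le T$, and $\pi(f'f)=\pi(f')\pi(f)$ whenever all three terms are defined;
\item $\pi(e)\,i=i\,e$ and $j\,\pi(e)=e\,j$ for all $e\in\End(W)$.
\end{enumerate}
\end{lem}
\begin{proof}
Below, $g$ ranges over $\Hom(W,W[T])$. In sums and intersections, it suffices to use a finite generating set, so all the submodules we form are constructible. Define
$$I_0:=W,\qquad I_{m+1}:=\bigcap_g g^{-1}(\sigma_TI_m).$$
This chain decreases, and $I_{m+1}(p)$ depends only on $I_m(p)$. Since $W(p)$ has length at most $R$, the chain is constant from $I:=I_R$ on. Thus $gI\subseteq\sigma_TI$ for all $g$. The identity $g\sigma_{(m+1)T}=\sigma_T\sigma_{mT}g$ shows by induction that $I_m$ contains the image of $\sigma_{mT}:W[-mT]\to W$. In particular, $\im\sigma_a\subseteq I$.

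Next define
$$J_0:=I\cap\ker\sigma_{2T},\qquad J_{m+1}:=I\cap\sigma_T^{-1}\Big(\sum_g gJ_m\Big).$$
This chain increases because $\sigma_T$ is one of the $g$, and $J_m\subseteq\ker\sigma_{(m+2)T}$ by induction. If $J_0(p)=0$, then $J_m(p)=0$ for all $m$. Otherwise the chain grows at most $R-1$ times at $p$. So it is constant from $J:=J_{R-1}$ on, and $J\subseteq\ker\sigma_b$.

Let $W':=I/J$, with $i$ induced by $\sigma_a$ and $j$ by $\sigma_b$. This gives (1). Put $B:=\sum_g gJ$. Every $g$ induces a morphism $I/J\to\sigma_TI/B$, and the one induced by $\sigma_T$ is an isomorphism. So there is a unique $\bar g\in\End(W')$, depending linearly on $g$, with
$$\bar g[x]=[y]\quad\text{whenever }x,y\in I\text{ and }gx=\sigma_Ty.$$
For $f:W\to W[c]$, let $\pi(f):=\overline{\sigma_{T-c}f}$. Clearly $\pi(\sigma_c)=\id$.

Let $g,g',g'':W\to W[T]$ correspond in this way to $f$, $f'$, and $f'f$. Then $g'g=\sigma_Tg''$. Given $x\in I$, choose $y,z,z'\in I$ with $gx=\sigma_Ty$, $g'y=\sigma_Tz$, and $g''x=\sigma_Tz'$. We get $\sigma_{2T}z=g'gx=\sigma_{2T}z'$, so $z-z'\in J_0$. This proves (2).

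Finally, let $e\in\End(W)$. For $x=\sigma_av$, we may compute $\pi(e)[x]$ using $y=\sigma_aev$, which gives $\pi(e)i=ie$. For any $x\in I$, the equation $\sigma_Tex=\sigma_Ty$ gives $e\sigma_bx=\sigma_by$, so $ej=j\pi(e)$.
\end{proof}

\begin{thm}[Converse Stability]\label{thm:converse}
Let $F$ and $G$ be modules of width at most $r$. Then
$$d_B(\tilde F,\tilde G)\le d_A(F,G)\le d_I(F,G)\le(8r+2)\,d_B(\tilde F,\tilde G).$$
If $\tilde F=\tilde G$, then $F\cong G$.
\end{thm}
\begin{proof}
The first two inequalities are Proposition~\ref{prop:stable}. Apply Lemma~\ref{lem:pruning} with $T=2\ee$, and let $\Lambda:=\End(W')$. An endomorphism of $U$ is a $3\times3$ matrix of morphisms $W\to W[c]$ with $|c|\le T$. By (2), applying $\pi$ to each entry is a homomorphism of $K$-algebras $\End(U)\to M_3(\Lambda)$.

Let $e_F,e_G\in\End(W)$ be the two projections, and let $e:=\pi(e_F)$ and $e':=\pi(e_G)$. For a simple $\Lambda$-module $N$, regard $Q:=N^3$ as an $\End(U)$-module. Then $\tau_FQ\cong eN\cong1_FQ$ and $\tau_GQ\cong e'N\cong1_GQ$. Lemma~\ref{lem:test} gives $\ell(eN)=\ell(e'N)$.

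Now $\Lambda$ is Artinian and $eN=\Hom_\Lambda(\Lambda e,N)$. The projective modules $\Lambda e$ and $\Lambda e'$ therefore have the same top, and so they are isomorphic. This means that there are $x\in e\Lambda e'$ and $y\in e'\Lambda e$ with $xy=e$ and $yx=e'$.

Let $f:=jyi$ and $g:=jxi$. By (3), $f=e_Gfe_F$ and $g=e_Fge_G$, so these are morphisms $F\to G[a+b]$ and $G\to F[a+b]$. By (1) and (3),
$$gf=jx(ij)yi=\sigma_{a+b}\,j\,\pi(e_F)\,i=\sigma_{2(a+b)}\,e_F,$$
and similarly for $fg$. So $F$ and $G$ are $(a+b)$-interleaved, where $a+b=(4R+2)\ee$ and $R\le2r$. When $\ee=0$, this interleaving is an isomorphism.
\end{proof}

In the main examples, it is enough to bound the width of one of the two modules.

\begin{cor}
Let $\Ccat$ be the category of finite length $K$-modules. Then
$$d_I(F,G)\le(8w(F)+4)\,d_B(\tilde F,\tilde G).$$
In particular, the bottleneck and interleaving distances induce the same topology on the set of isomorphism classes of modules.
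\end{cor}
\begin{proof}
The functor $X\mapsto X^\flat:=\im\tau_\ee X$ is $K$-linear, commutes with shifts, and does not increase width. Also $X^\flat$ is $\ee$-interleaved with $X$. Lemma~\ref{lem:test} with $Q=U(p)$ shows that $w(G^\flat)\le w(F)$, so $w(W^\flat)\le2w(F)$. If $W^\flat=0$, then $d_I(F,G)\le 2\ee$. Otherwise repeat the last proof, pruning $W^\flat$ and letting $\End(U)$ act through $\End(U^\flat)$. The result is $d_I(F^\flat,G^\flat)\le(8w(F)+2)\ee$.
\end{proof}

\section{Isometry}\label{sec:isometry}

We now show that Proposition~\ref{prop:universal} is optimal for every pair of modules. For morphisms of $\Acat$, write $f\lesssim g$ if $f=xgy$ for some morphisms $x$ and $y$.

\begin{defn}
A \define{rank} is a function $\varphi$ from the morphisms of $\Acat$ to $\R_{\ge0}$ such that:
\begin{itemize}
\item $\varphi(f\oplus g)=\varphi(f)+\varphi(g)$;
\item $\varphi(f)\le\varphi(g)$ whenever $f\lesssim g$;
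\item for each module $F$, the function $h\mapsto\varphi(\tau_hF)$ takes finitely many values.
\end{itemize}
The last function is nonincreasing. So there is a unique diagram $\hat F_\varphi$ on $\Ray$ with
$$\hat F_\varphi\big((h,\infty]\big)=\lim_{h'\downarrow h}\varphi(\tau_{h'}F)\qquad\text{for all }h\in[0,\infty).$$
We call it the \define{radial diagram} of $F$.
\end{defn}

The radial diagram is a M\"obius inversion over the chain of intervals centered at $0$. Each test gives a rank $f\mapsto\ell(\im H_\alpha f)$. To find others, fix any module $U$. Let $\mathcal M_U$ be the monoid, under direct sum, of isomorphism classes of morphisms whose source and target are summands of finite powers of $U$. It is preordered by $\lesssim$, compatibly with addition. With $u:=\id_U$, every element $z$ satisfies $0\lesssim z\lesssim cu$ for some integer $c$.

\begin{lem}[Extension]\label{lem:extension}
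Every additive, order preserving map $\varphi:\mathcal M_U\to\R_{\ge0}$ extends to a rank.
\end{lem}
\begin{proof}
For $g:X\to X'$, let $\varphi'(g)$ be the supremum of $\varphi(xgy)$ over all $y:U^a\to X$ and $x:X'\to U^b$. This preserves $\lesssim$. It extends $\varphi$, since for $g\in\mathcal M_U$ we may take $y$ split epic and $x$ split monic.

Choose $y_0$ whose components generate $\Hom(U,X)$ and $x_0$ whose components generate $\Hom(X',U)$. Every $y$ factors through $y_0$ and every $x$ through $x_0$. Hence $\varphi'(g)=\varphi(x_0gy_0)$, which is finite. For a direct sum of two morphisms, we may use the direct sums of these choices, so $\varphi'$ is additive.

The morphism $\tau_hF$ is the composite $F[-h]\to F\to F[h]$. So $\varphi'(\tau_hF)$ depends only on the images of
$$\Hom(U,F[-h])\to\Hom(U,F)\qquad\text{and}\qquad\Hom(F,U[-h])\to\Hom(F,U).$$
By constructibility, only finitely many images occur as $h$ varies.
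\end{proof}

The next lemma is a standard form of the duality in \cite{GH}.

\begin{lem}[Separation]\label{lem:separation}
Let $x,y\in\mathcal M_U$ satisfy $\varphi(x)\le\varphi(y)$ for every rank $\varphi$. For every $\eta>0$, there are integers $k\ge1$ and $0\le l\le\eta k$ with $kx\lesssim ky+lu$.
\end{lem}
\begin{proof}
On the group completion $\Gamma$ of $\mathcal M_U$, define
$$\rho(v-v'):=\inf\big\{\,l/k\ \big|\ k\ge1,\ l\ge0,\ kv+z\lesssim kv'+lu+z\text{ for some }z\,\big\}.$$
The term $z$ makes this independent of the representatives $v$ and $v'$. The function $\rho$ is finite and subadditive, and it is homogeneous under multiplication by nonnegative integers. It therefore extends to a sublinear function on $\Gamma\otimes\mathbb Q$. By the Hahn--Banach theorem, there is a homomorphism $\varphi:\Gamma\to\R$ with $\varphi\le\rho$ and $\varphi(x-y)=\rho(x-y)$.

If $v\lesssim v'$, then $\rho(v-v')=0$. So $\varphi$ is order preserving and nonnegative on $\mathcal M_U$, and it extends to a rank by Lemma~\ref{lem:extension}. The hypothesis now gives $\rho(x-y)=0$. Choose $k,l,z$ with $l/k<\eta$ and $kx+z\lesssim ky+lu+z$, and choose $c$ with $z\lesssim cu$. Using the inequality $N$ times gives
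$$Nkx\lesssim Nkx+z\lesssim Nky+Nlu+z\lesssim Nky+(Nl+c)u.$$
For large $N$, we have $Nl+c\le\eta Nk$.
\end{proof}

\begin{thm}[Isometry]\label{thm:isometry}
For every rank $\varphi$, the assignment $F\mapsto\hat F_\varphi$ is a stable additive theory. For all modules $F$ and $G$,
$$d_A(F,G)=\sup_\varphi d_B(\hat F_\varphi,\hat G_\varphi)=\sup_Dd_B(DF,DG),$$
where $D$ ranges over all stable additive theories on all spaces $\Xsp$.
\end{thm}
\begin{proof}
Additivity is clear. If $F$ and $G$ are $\ee$-interleaved, then $\tau_{h+\ee}F\lesssim\tau_hG$ and $\tau_{h+\ee}G\lesssim\tau_hF$ for all $h\ge0$. Stability follows from Lemma~\ref{lem:tails}.

By Proposition~\ref{prop:universal}, it remains to bound $d_A(F,G)$ by the first supremum. Suppose that this supremum is $\ee<\infty$, and let $\ee'>\ee$. By Lemma~\ref{lem:tails}, every rank satisfies
$$\varphi(\tau_{\ee'}F)\le\hat F_\varphi\big((\ee,\infty]\big)\le\hat G_\varphi\big((0,\infty]\big)\le\varphi(\id_G).$$
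Apply Lemma~\ref{lem:separation} with $U:=F[-\ee']\oplus F[\ee']\oplus G$. For each $\eta>0$, we obtain $k$ and $l\le\eta k$ such that $\tau_{\ee'}(F^k)$ factors through $G^k\oplus U^l$. By Proposition~\ref{prop:split}, $F\preceq_{\ee'}G$. By symmetry, $G\preceq_{\ee'}F$. Let $\ee'$ decrease to $\ee$.
\end{proof}

\begin{rmk}
This proof needs the Hom modules only to be finitely generated, and it does not use the lengths of objects. So Theorem~\ref{thm:isometry} also holds for modules of finitely generated abelian groups.
\end{rmk}

\section{Sharpness}\label{sec:sharp}

For an object $A$ of $\Ccat$, write $A[p,q)$ for the one-parameter module that is constantly $A$ on $[p,q)$ and zero elsewhere. If $n=1$ and $\Ccat$ is semisimple, every module is a sum of such \emph{bars} with $A$ simple. The test $A[0,\infty)\to0$ counts the bars of type $A$, up to a constant factor, and a matching of bars gives an interleaving. So $d_B=d_A=d_I$ in this case. We show that in every other case the loss in Theorem~\ref{thm:converse} has the right order.

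Assume for now that $n=1$ and $\Ccat$ is not semisimple. Then there are simple objects $A$ and $B$ and a nonzero class $\xi\in\Ext^1(B,A)$. Let
$$0\to A_1\oplus A_2\to E\to B\to0$$
be the extension with $A_1=A_2=A$ and class $(\xi,\xi)$. Suppose an endomorphism of $E$ restricts to $\lambda_1\oplus\lambda_2$ on $A_1\oplus A_2$ and induces $\mu$ on $B$. Then $\lambda_1\xi=\xi\mu=\lambda_2\xi$. Since $\End(A)$ is a division ring,
\begin{equation}\label{eq:rigid}
\lambda_1=\lambda_2.
\end{equation}

Fix an integer $\delta\ge1$ and let $L:=5\delta$. Consider real parameters $(m,u,v,b)$ with $0\le u\le v$, $m+v\le4L$, and $m\le b\le5L$. Define a module $X(m,u,v,b)$ whose value at $t$ is the subquotient $E^+(t)/E^-(t)$ of $E$, with maps induced by the identity of $E$, as follows:
\begin{itemize}
\item $E^+(t)$ is the sum of $A_1$ if $t\ge m-u$, of $A_2$ if $t\ge m-v$, and of $E$ if $t\ge b$;
\item $E^-(t)$ is the sum of $A_1$ if $t\ge m+u$, of $A_2$ if $t\ge m+v$, and of $E$ if $t\ge5L$.
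\end{itemize}
This module has a submodule
$$X^\circ:=A[m-u,m+u)\oplus A[m-v,m+v)$$
with quotient $B[b,5L)$. Moving each of $m\pm u$, $m\pm v$, and $b$ by at most $1$ gives a $1$-interleaved module.

Define $X_0,\dots,X_{10L}$ in three stages:
\begin{align*}
X_i&:=X(0,\ L,\ L+i/5,\ 5L-i)&&\text{for }0\le i\le5L,\\
X_{5L+i}&:=X(i,\ L,\ 2L,\ i)&&\text{for }1\le i\le2L,\\
X_{7L+i}&:=X(2L,\ L-i/3,\ 2L-2i/3,\ 2L+i)&&\text{for }1\le i\le3L.
\end{align*}
Consecutive terms are $1$-interleaved. The last term is zero, and $X_0=P^2$ for $P:=A[-L,L)$. Let
$$G:=X_1\oplus\dots\oplus X_{10L}\qquad\text{and}\qquad F:=G\oplus P.$$
Both have width at most $30L=150\delta$. Pairing $X_i$ with $X_{i+1}$ shows that $G\oplus P^2$ is $1$-interleaved with $G$. So $G$ absorbs two copies of $P$. It does not absorb one.

\begin{lem}[Parity]\label{lem:parity}
The modules $F$ and $G$ are not $\delta$-interleaved.
\end{lem}
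\begin{proof}
Suppose $f$ and $g$ form a $\delta$-interleaving. Let $G^\circ:=\bigoplus_{i\geq 1} X_i^\circ$ and $F^\circ:=G^\circ\oplus P$. These submodules vanish from time $4L$ on, while the shifted quotients $B[b-\delta,5L-\delta)$ have injective transition maps up to time $4L$. So there is no nonzero morphism from the former to the latter, and $f$ and $g$ restrict to a $\delta$-interleaving of $F^\circ$ and $G^\circ$.

A morphism $A[p,q)\to A[p',q')[\delta]$ is zero unless
\begin{equation}\label{eq:bars}
p'-\delta\le p<q'-\delta\le q,
\end{equation}
and then it is given by an element of $\End(A)$. We thus regard $f$ and $g$ as matrices over this division ring, indexed by nonempty bars. Let $V_c$ and $V'_c$ be the vector spaces over $\End(A)$ spanned by the bars with midpoint at most $c$ in $F^\circ$ and $G^\circ$, respectively. By (\ref{eq:bars}), $fV_c\subseteq V'_{c+\delta}$ and $gV'_c\subseteq V_{c+\delta}$. We compute the parity of the rank of
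$$\bar f:V_L\to V'_{L+\delta}/V'_{L-\delta}$$
in two ways. Only bars with midpoint at most $L+2\delta<2L$ will occur, and these all have length at least $2L>2\delta$.

\emph{The rank is odd.} Consider the entry of the matrix product $gf$ from $[p,q)$ to $[p'',q'')$. Suppose that some time $t$ lies in both $[p,q)$ and $[p''-2\delta,q''-2\delta)$. By (\ref{eq:bars}), every intermediate bar that contributes to the entry contains $t+\delta$. The interleaving equation at time $t$ then shows that the entry is that of the identity matrix. This case includes all diagonal entries. If there is no such $t$ and the entry is nonzero, then $p''-2\delta\le p$ by (\ref{eq:bars}), and hence $q''-2\delta\le p$. As both bars are longer than $2\delta$, the midpoint of $[p'',q'')$ is smaller than that of $[p,q)$.

So $gf$ is the identity plus a matrix that strictly lowers midpoints, and the same holds for $fg$. Consequently $f$ is injective on $V_L$, and $V'_{L-\delta}=fgV'_{L-\delta}\subseteq fV_L$. The rank of $\bar f$ is therefore $\dim V_L-\dim V'_{L-\delta}$. Each $X_i$ contributes $0$ or $2$ to each of these dimensions, and $P$ contributes $1$ to the first.

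\emph{The rank is even.} The rows of $\bar f$ have midpoints in $(L-\delta,L+\delta]$, and its nonzero columns have midpoints in $(L-2\delta,L]$. All of these belong to the second stage. So each block comes from a component
$$X(m,L,2L,m)\to X(m',L,2L,m')[\delta]$$
of $f$ with both $m$ and $m'-\delta$ in $(L-2\delta,L]$. These two centers are less than $L$ apart. The short bar on either side therefore lies strictly inside the long bar on the other, at both ends. By (\ref{eq:bars}), the block is a diagonal matrix $\lambda_1\oplus\lambda_2$. At time $L$, both the source and the target equal $E$, so $\lambda_1=\lambda_2$ by (\ref{eq:rigid}). Apart from zero columns, $\bar f$ is thus the direct sum of two equal matrices, one on the short bars and one on the long bars. This is a contradiction.
\end{proof}

\begin{thm}[Sharpness]\label{thm:sharp}
Suppose that $n\ge2$ or that $\Ccat$ is not semisimple. For every integer $\delta\ge1$, there are modules $F$ and $G$ of width at most $150\delta$ such that
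$$d_I(F,G)\ge\delta\qquad\text{and}\qquad d_I(F^2,G^2)\le1.$$
Moreover, every stable monotone theory $D$, and in particular every stable additive theory, satisfies $d_B(DF,DG)\le1$.
\end{thm}
\begin{proof}
We first find $G$ and $F=G\oplus P$ of the stated width with $d_I(F,G)\ge\delta$ and $d_I(F\oplus P,G)\le1$. For $n=1$, this was done above.

For $n\ge2$, carry out the construction in the category of arrows of $\Ccat$. This category satisfies our assumptions. It is not semisimple, because the inclusion of $0\to A$ into $\id:A\to A$ does not split for $A\neq 0$. Given a one-parameter module of arrows $M_0\to M_1$, define
$$M^\sharp(p):=\begin{cases}0&\text{if }p_j<0\text{ for some }j\ge2,\\ M_0(p_1)&\text{otherwise, if }p_2<3\delta,\\ M_1(p_1)&\text{otherwise,}\end{cases}$$
with the evident maps. This operation preserves direct sums and $1$-interleavings, and it does not increase width. Conversely, restrict a $\delta$-interleaving of $M^\sharp$ and $N^\sharp$ to the two lines $(t,0,0,\dots,0)$ and $(t,3\delta,0,\dots,0)$. Raising the last $n-1$ coordinates by at most $2\delta$ from either line induces identity maps. By naturality, the restrictions form a $\delta$-interleaving of $M$ and $N$. So the three modules carry over to $n$ parameters.

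Now $F^2\cong G\oplus(F\oplus P)$, which gives $d_I(F^2,G^2)\le1$. Let $D$ be stable and monotone, and let $\Omega$ be a finite set of points more than $1$ from the diagonal. Then
$$DG(\Omega)\le DF(\Omega)\le D(F\oplus P)(\Omega)\le DG(\Omega^1).$$
By Lemma~\ref{lem:hall}, $d_B(DF,DG)\le1$.
\end{proof}

\begin{rmk}
Rescaling by $1/\delta$ gives modules at interleaving distance at least $1$ whose diagrams are within $1/\delta$ in every stable monotone theory. So without a bound on width, there is no converse of any modulus. Two ways of leaving the class of positive additive theories do not help.

First, take any functor, additive or not, from $\Acat$ to constructible one-parameter modules of finite dimensional vector spaces. It preserves retracts, so its barcodes form a monotone theory, and Theorem~\ref{thm:sharp} applies if this theory is stable.

Second, take an additive signed diagram $(D^+,D^-)$, compared as in \cite{BOOS} by
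$$d_B(D^+F+D^-G,\ D^+G+D^-F).$$
This number is unchanged when $F$ and $G$ are both doubled. If it is always at most $C\,d_I$, then it is at most $C$ on the pair in Theorem~\ref{thm:sharp}.
\end{rmk}

\end{document}
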